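# Corrected Iterations by Absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horowitz and Shelah proved that $(<\lambda)$-support iterations of suitably definable forcing notions can be corrected so that subiterations become complete subforcings. We give a short proof from fewer assumptions. It uses only ordinary iterations with partial memory. The main step is that, when two such iterations are glued along a common part, there are only set many ways in which either one can affect that part.

## 0. Introduction

The subject begins with a theorem of Judah and Shelah.

**Theorem A ([JuSh:292]).** In a finite support iteration of parameter-free Suslin ccc forcing notions, the generic reals indexed by any set $U$ of coordinates form a generic sequence for the iteration along $U$.

Shelah needed a substitute for uncountable $\lambda$ in his proof of the consistency of $\mathrm{cov}(\mathrm{meagre}_\lambda)<\mathfrak d_\lambda$ [Sh:945]. In [Sh:1126] he obtained one, for a single forcing notion, by "correcting" the iteration. Horowitz and Shelah [HwSh:1204] extended this to a wide class of definable forcing notions.

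Their iterations are described by templates $\mathbf q$. A template has a well-founded partial order $L_{\mathbf q}$ and, at each $t\in L_{\mathbf q}$, a definition of a forcing notion with a generic $\eta_t$. The definition is interpreted in the model generated by the $\eta_s$ with $s$ in the *memory* $u_t$. Its parameter is computed from the *weak memory* $w_t\subseteq u_t$.

**Theorem B ([HwSh:1204]).** Let $\lambda=\lambda^{<\lambda}$. One can assign to every iteration template $\mathbf q$ a forcing notion $\mathbb P^{cr}_{\mathbf q}$, with generic sequence $(\eta_t:t\in L_{\mathbf q})$, so that:

a. $\mathbb P^{cr}_{\mathbf q}$ is $(<\lambda)$-strategically complete and $\lambda^+$-cc.

b. $\eta_t$ meets every absolutely maximal antichain of the $t$-th iterand, as computed in $V[\eta_s:s\in u_t]$.

c. If $U\subseteq L_{\mathbf q}$ is closed under weak memory, then $\mathbb P^{cr}_{\mathbf q\restriction U}$ is the complete subforcing of $\mathbb P^{cr}_{\mathbf q}$ generated by $(\eta_t:t\in U)$.

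d. Isomorphisms of templates induce isomorphisms of the corrected iterations.

The difficulty is that the set $U$ in (c) need not be closed under memory. We prove the full form of the theorem (Conclusions 2.26, 3.12 and 3.13 of [HwSh:1204]) as Conclusion 2.7 below.

Both proofs add auxiliary coordinates to $\mathbf q$ and keep the complete subforcing generated by the original $\eta_t$. In [HwSh:1204] the enlarged iteration is of a special kind: conditions are assembled from pieces, each of which sees only one class of auxiliary coordinates. It must be existentially closed, and yet obey the size bound imposed on a single class. Reconciling these demands occupies Sections 3–5 of that paper.

Here the enlarged iteration is an ordinary one, of any size, and we ask less of it. Gluing another extension of $\mathbf q$ to it should not change what is forced about the original $\eta_t$. We call such an extension *absorbing*. An absorbing extension of $\mathbf q$ is automatically absorbing for $\mathbf q\restriction U$, which gives (c), and existence follows by counting.

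We need no existential closure, no analysis of projections of conditions, and no auxiliary cardinals $\lambda_1,\lambda_2$. The assumptions on least upper bounds and on incompatibility with trunks (1.4(D)(6), (G) and (H) there) are not used, and neither are the games with parallel plays. We do not claim that the two constructions give isomorphic forcing notions. Where the original statement mentions its existentially closed extensions, ours mentions absorbing ones.

Several ideas come from [Sh:1126] and [HwSh:1204]: auxiliary coordinates, the subforcing of $\mathbb L_{\lambda^+}$-formulas, the amalgamation of many copies, and the treatment of everything outside $U$ as auxiliary. For its particular forcing notion, [Sh:1126] also considers ordinary ("fat") memories, and its §4A contains a second proof under a stronger cardinal assumption. To the best of my recollection, that proof uses infinitary equivalence and an addition theorem, so no priority is claimed for applying a composition argument to this problem. Our counting is the method of Feferman and Vaught [FeVa], phrased through columns of a matrix as in [KoMa]. Claim 1.4 adapts an argument of Solovay [So], and the chain condition is proved in the usual way (compare [Sh:80]).

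Section 1 sets up the iterations. Section 2 derives the theorem from one main claim, which is proved in Section 3. No result of the papers just cited is assumed.

**Notation and conventions C.** We write $p\le q$ when $q$ is the stronger condition. Boolean algebras are used as forcing notions with zero removed.

A *formula* is built in $V$ from propositional atoms by negation and by conjunction of arbitrary sets of formulas. It is *small* if all its conjunctions have size $\le\lambda$. A small formula mentions at most $\lambda$ atoms, and there are at most $(\mu+\lambda)^\lambda$ small formulas in $\mu$ atoms. A set $z\subseteq J$ is regarded as a truth assignment to the set of atoms $J$. A family $(\theta_j:j\in J)$ of formulas denotes the set of those $j$ for which $\theta_j$ is true.

## 1. Definitions and basic facts

### Nice forcing notions and formulas

**Hypothesis 1.1.** $\lambda=\lambda^{<\lambda}$ is infinite, possibly $\aleph_0$, and $D$ is a proper filter on $\lambda^+\times\lambda^+$ such that:

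a. $\{(\alpha,\beta):\alpha<\beta\}\in D$.

b. If $|d_\alpha|<\lambda$ for $\alpha<\lambda^+$, and $X_t\in D$ for $t\in\bigcup_\alpha d_\alpha$, then
$$\{(\alpha,\beta):(\alpha,\beta)\in X_t\text{ for all }t\in d_\alpha\cap d_\beta\}\in D.$$

This is part of Hypothesis 0 of [HwSh:1204].

**Definition 1.2.** A) The game $G_\gamma(p,\mathbb P)$ has $\gamma$ rounds. In round $\varepsilon$, COM chooses $p_\varepsilon$ above $p$ and above all earlier moves, and then INC chooses $q_\varepsilon\ge p_\varepsilon$. COM wins if he can always move. $\mathbb P$ is *$(<\lambda)$-strategically complete* if COM has a winning strategy for all $p$ and all $\gamma<\lambda$.

B) $\mathbb P$ is *$(\lambda,D)$-cc* if $\{(\alpha,\beta):p_\alpha,p_\beta\text{ are compatible}\}\in D$ for every sequence $(p_\alpha:\alpha<\lambda^+)$ in $\mathbb P$. This implies the $\lambda^+$-cc.

C) $\mathbb P$ is *nice* if it has both properties. Its generic extensions are then called nice.

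D) A statement is *absolute* if it is absolute between $V^{\mathbb P_1}$ and $V^{\mathbb P_2}$ for all nice $\mathbb P_1\lessdot\mathbb P_2$.

**Observation 1.3.** Let $\mathbb P$ be nice and let $\dot z$ name a subset of $J$. Let $\mathbb B(\dot z)$ be the complete subalgebra generated by $\dot z$ in the completion of $\mathbb P$. Let $\mathrm{Th}(\dot z)$ be the set of small formulas that $\dot z$ is forced to satisfy.

A) Each $\mathbb P_{\ge p}$ is nice, and so is every complete subalgebra of the completion of $\mathbb P$.

B) Every element of $\mathbb B(\dot z)$ is the Boolean value of a small formula. The set $\mathrm{Th}(\dot z)$ determines $\mathbb B(\dot z)$ with its generators, and hence determines which formulas, small or not, are forced.

C) If $z\subseteq J$, in some extension of $V$, satisfies $\mathrm{Th}(\dot z)$, then $z$ is the value of $\dot z$ under a $V$-generic filter on $\mathbb B(\dot z)$.

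**Proof.** A) The first assertion is clear. For the chain condition in a subalgebra, replace each element by a condition forcing it. In the game, COM follows his strategy in a side play in $\mathbb P$, starting from a condition that forces the initial element. He plays the projections of his side moves. He copies a move $b$ of INC as an extension of his last side move that forces $b$.

B) By the $\lambda^+$-cc, every infimum is the infimum of at most $\lambda$ of its terms. So the values of small formulas form a complete subalgebra. Two small formulas have the same value exactly when their equivalence belongs to $\mathrm{Th}(\dot z)$.

C) The values of the small formulas true of $z$ form an ultrafilter closed under infima of ground model sets of size $\le\lambda$. By the $\lambda^+$-cc it is generic. $\square$

**Claim 1.4.** Let $\varphi(z)$ be an absolute statement about $z\subseteq J$, with parameters in $V$. There is a formula $\theta$ such that, in every nice extension, $\varphi(z)$ holds iff $z$ satisfies $\theta$.

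**Proof.** Let $\theta$ be the disjunction of all formulas $\bigwedge\mathrm{Th}(\dot z)$, where $\dot z$ is a name in a nice forcing that forces $\varphi(\dot z)$. There are only set many such formulas.

Let $V[G]$ be a nice extension and $z\in V[G]$. If $\varphi(z)$ holds, restricting to a condition that forces this shows that $z$ satisfies $\theta$. Conversely, suppose that $z$ satisfies a disjunct $\bigwedge\mathrm{Th}(\dot z)$. By absoluteness, $\mathbb B(\dot z)$ forces $\varphi(\dot z)$, so $V[z]\models\varphi(z)$ by 1.3(C). By 1.3(A) and absoluteness again, $V[G]\models\varphi(z)$. $\square$

### Templates

**Definition 1.5.** A *forcing template* consists of sets $J$, $S$ and $T\subseteq\mathcal P(S)$, a relation $R$ on $T$, and formulas expressing "$p\le_h q$" and "$e\in\mathrm{tr}_h(p)$" (for each $e\in S$), where $h\subseteq J$ and $p,q\subseteq S$. We call $\mathrm{tr}_h(p)$ the *trunk* of $p$. We require:

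a. $\{(\alpha,\beta):\nu_\alpha R\nu_\beta\}\in D$ for every sequence $(\nu_\alpha:\alpha<\lambda^+)$ in $T$.

In every nice extension and for every $h\subseteq J$ there, we also require:

b. $\mathbb Q_h=(\mathcal P(S),\le_h)$ is a quasi-order, all trunks belong to $T$, and $p\le_h q$ implies $\mathrm{tr}_h(p)\subseteq\mathrm{tr}_h(q)$.

c. Conditions with $R$-related trunks are compatible.

d. For all $p$ and $\gamma<\lambda$, COM has a winning strategy in $G_\gamma(p,\mathbb Q_h)$ under which $\mathrm{tr}_h(p_\delta)=\bigcup_{\varepsilon<\delta}\mathrm{tr}_h(p_\varepsilon)$ at limit rounds $\delta$.

e. Incompatibility in $\mathbb Q_h$ is absolute.

Fix a set $\mathbf P$ of forcing templates.

**Definition 1.6.** An *iteration template* $\mathbf q$ consists of a well-founded partial order $L=L_{\mathbf q}$ and, for each $t\in L$:

a. a forcing template $\mathbf p_t\in\mathbf P$, with components $J_t,S_t,T_t,R_t$;

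b. sets $w_t\subseteq u_t\subseteq L_{<t}$;

c. a family $h_t=(\theta_j:j\in J_t)$ of formulas over $w_t$.

Here a formula is *over $U$* if its atoms are among the expressions "$e\notin\eta_s$" with $s\in U$ and $e\in S_s$. The negative form is convenient in 1.10.

A set $U\subseteq L$ is *closed* if $w_t\subseteq U$ for all $t\in U$. In that case $\mathbf q\restriction U$ is the template on $U$ with memories $u_t\cap U$ and all other data inherited. An *isomorphism* is an order isomorphism preserving these data, with the atoms renamed accordingly.

**Observation 1.7.** The templates of [HwSh:1204] are covered by these definitions.

**Proof.** Clause numbers in this paragraph refer to that paper. Take $J=I^0_{\mathbf p}\times H(\lambda)$ and $S=I^1_{\mathbf p}\times H(\lambda)$. Parameters are subsets of $J$, and by 1.4(C),(D) conditions and trunks are subsets of $S$. Our demands (a)–(e) are, in order, the assumptions 1.1(H); 1.4(A),(D)(1); 1.4(D)(5); 1.4(B),(D)(8); and 1.16(C). The definitions are absolute by Requirement 1.16. The $\lambda$-Borel functions computing the parameters are absolute by Definition F. We take $u_t=u^0_t$ and $w_t=w^0_t$; the finer memories $u^1_{t,s}$ are not needed for the conclusion.

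To make the underlying set all of $\mathcal P(S)$, add the remaining subsets of $S$ as weakest conditions with empty trunk. For an inactive parameter, where the forcing is trivial, treat all subsets of $S$ this way. If $\emptyset\notin T$, add it and make it $R$-related to everything in both directions. These changes preserve (a)–(e).

Our Claim 1.4 now supplies the required formulas. Its construction involves no choices, so the translation respects restrictions and isomorphisms. $\square$

### The uncorrected iteration

**Definition 1.8.** Let $\mathbf q$ be an iteration template. A *$t$-term* is a family $(\psi_e:e\in S_t)$ of small formulas over $u_t$. For $t$-terms $\tau,\tau'$, substituting $h_t,\tau,\tau'$ in the formulas of $\mathbf p_t$ gives formulas "$\tau\le\tau'$" and "$e\in\mathrm{tr}(\tau)$" over $u_t$.

For an initial segment $A\subseteq L$, let $\mathbb P_A$ consist of all functions $p$ with $\mathrm{dom}(p)\in[A]^{<\lambda}$ such that each $p(t)$ is a $t$-term. By recursion on the rank of $A$ we define the order and the names $\eta_t$ for $t\in A$:

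- $p\le q$ iff $\mathrm{dom}(p)\subseteq\mathrm{dom}(q)$ and $q\restriction L_{<t}\Vdash_{\mathbb P_{L_{<t}}}p(t)\le q(t)$ for all $t\in\mathrm{dom}(p)$.
- $\eta_t$ names $\bigcup\{\mathrm{tr}(p(t)):p\in G,\ t\in\mathrm{dom}(p)\}$.

Put $\mathbb P_{\mathbf q}=\mathbb P_L$. Write $\mathbb B_{\mathbf q}[U]$ and $\mathrm{Th}_{\mathbf q}(U)$ for the algebra and the theory, as in 1.3, of the name for the set of true atoms over $U$. Let $W_t=V[\eta_s:s\in u_t]$, and let $\mathbb Q_t$ be $\mathbb Q_{h_t}$ as computed in $W_t$.

**Claim 1.9.** Let $A$ be an initial segment of $L$.

A) $\mathbb P_A$ is a quasi-order. If $B\subseteq A$ is an initial segment, then $\mathbb P_B\lessdot\mathbb P_A$, and for $\theta$ over $B$ we have $p\Vdash\theta$ iff $p\restriction B\Vdash\theta$.

B) $\mathbb P_A$ is nice.

C) For $t\in A$, it is forced that $\eta_t$ is the union of the trunks of a $\mathbb Q_t$-generic filter over $W_t$.

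**Proof.** We use induction on the rank of $A$. For $t\in A$ the forcing $\mathbb P_{L_{<t}}$ is then nice. By 1.3, $W_t$ is a nice extension, and every $\mathbb B_{\mathbf q}[u_t]$-name for a member of $\mathbb Q_t$ can be replaced by a $t$-term.

A) Reflexivity and transitivity are inherited from the $\mathbb Q_t$. Restriction to $B$ preserves the order. If $p\restriction B\le q\in\mathbb P_B$, then $q\cup(p\restriction(A\setminus B))$ is above both $p$ and $q$. The assertions follow.

B) *Strategic completeness.* COM opens with the given condition. In round $\varepsilon>0$ he plays $p_\varepsilon$ with domain $\bigcup_{\xi<\varepsilon}\mathrm{dom}(q_\xi)$, defined as follows.

Suppose that $t$ first appeared in the domain of a move of INC in round $\zeta$. At that point COM fixes a $\mathbb B_{\mathbf q}[u_t]$-name for a strategy as in 1.5(d), with initial condition $q_\zeta(t)$. The term $p_\varepsilon(t)$ denotes the reply of this strategy to $(p_\xi(t),q_\xi(t):\zeta<\xi<\varepsilon)$ if that sequence is a play following the strategy, and denotes $\emptyset$ otherwise.

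Any condition above all the $q_\xi\restriction L_{<t}$, for $\xi<\varepsilon$, forces that the first case holds. It therefore forces that $p_\varepsilon(t)$ is above all earlier $q_\xi(t)$. By induction on $t$, $p_\varepsilon\restriction L_{<t}$ is such a condition. So $p_\varepsilon$ is a legal move.

*Deciding trunks.* Call $p$ *determined* if it decides $\mathrm{tr}(p(t))$ for every $t\in\mathrm{dom}(p)$. We show that these conditions are dense.

If $\lambda>\aleph_0$, play $\omega+1$ rounds with the strategy above. Let INC choose $q_n$ deciding $\mathrm{tr}(p_n(t))$ for all $t\in\mathrm{dom}(p_n)$, as he can by strategic completeness. Then $p_\omega$ is determined, by 1.5(d).

If $\lambda=\aleph_0$, extend the order of $A$ to a well-order $\prec$. We show by induction on $t=\max_\prec\mathrm{dom}(p)$ that $p$ has a determined extension with the same maximum. Inside $\mathbb P_{\{s:s\prec t\}}$, extend the restriction of $p$ to decide $\mathrm{tr}(p(t))$. Extend it further to a determined condition there, and append $p(t)$.

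*The chain condition.* Let $(p_\alpha:\alpha<\lambda^+)$ be given. We may assume that these conditions are determined. Let $\nu_{\alpha,t}\in T_t$ be the trunk that $p_\alpha$ decides at $t$, chosen arbitrarily if $t\notin\mathrm{dom}(p_\alpha)$. By 1.5(a) and 1.1(b), $D$ contains the set of pairs $(\alpha,\beta)$ such that $\nu_{\alpha,t}R_t\nu_{\beta,t}$ at every common coordinate $t$.

For such a pair define $r$ on $\mathrm{dom}(p_\alpha)\cup\mathrm{dom}(p_\beta)$. At a common coordinate, $r(t)$ denotes a common upper bound of $p_\alpha(t)$ and $p_\beta(t)$ in $\mathbb Q_t$ whenever one exists. At any other coordinate, copy the given term. By 1.5(c) and induction on $t$, $r$ is above both conditions.

C) The values of the terms $p(t)$, for $p\in G$, generate a filter on $\mathbb Q_t$ whose trunks have union $\eta_t$. Given $p$ and a $\mathbb B_{\mathbf q}[u_t]$-name for a dense set, extend $p$ by putting at $t$ a term for a member of that set, above $p(t)$ if this is defined. So the filter is generic over $W_t$. $\square$

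**Observation 1.10.** In each $\mathbb P_A$:

a. $p\le q$ iff for every $t\in\mathrm{dom}(p)$ we have $t\in\mathrm{dom}(q)$ and $q\Vdash p(t)\le q(t)$.

b. $p\Vdash e\notin\eta_t$ iff there is no $q\ge p$ with $t\in\mathrm{dom}(q)$ and $q\Vdash e\in\mathrm{tr}(q(t))$.

c. $p\Vdash\neg\theta$ iff no $q\ge p$ forces $\theta$. Also, $p$ forces a conjunction iff it forces every conjunct.

**Proof.** Clause (a) follows from 1.9(A). Clause (b) follows from the definition of $\eta_t$ and the monotonicity of trunks. Clause (c) holds in any forcing. $\square$

## 2. Absorbing extensions and the corrected iteration

### Sums

Fix an iteration template $\mathbf q$ and put $M=L_{\mathbf q}$.

**Definition 2.1.** A template $\mathbf n$ is an *extension* of $\mathbf q$ if $M$ is closed in $\mathbf n$ and $\mathbf n\restriction M=\mathbf q$.

The *sum* over $M$ of a nonempty family $(\mathbf n_i)_i$ of extensions is formed as follows. Make the sets $L_{\mathbf n_i}\setminus M$ disjoint by tagging them with $i$. Order $\bigcup_iL_{\mathbf n_i}$ by the transitive closure of the union of the orders. Each point keeps its $\mathbf p_t$, $w_t$ and $h_t$. Its memory is the union of its memories in the summands that contain it.

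We write $\mathbf m\oplus_M\mathbf n$, or just $\mathbf m\oplus\mathbf n$, for a sum of two extensions. Note that only the points of $M$ acquire new memory.

**Observation 2.2.** The sum is an iteration template extending every summand. If $x<y$ lie in no common summand, then $x<t<y$ for some $t\in M$.

**Proof.** A finite increasing chain can change summands only at points of $M$, and all summands order $M$ in the same way. This gives the second assertion, and shows that the transitive closure induces the original order on each summand. An infinite descending sequence would either end inside one summand or yield an infinite descending sequence in $M$. So the order is well-founded. Finally, the memories of $t\in M$ in the various summands all have the same intersection with $M$, so restricting the sum to a summand recovers that summand. $\square$

The next claim is proved in Section 3.

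**Main Claim 2.3.** There is a set $\mathcal N$ of extensions of $\mathbf q$ such that for every extension $\mathbf n$ there is $\mathbf n'\in\mathcal N$ with
$$\mathrm{Th}_{\mathbf m\oplus\mathbf n}(M)=\mathrm{Th}_{\mathbf m\oplus\mathbf n'}(M)\quad\text{for all extensions }\mathbf m.$$

**Definition 2.4.** An extension $\mathbf m$ of $\mathbf q$ is *absorbing* if $\mathrm{Th}_{\mathbf m\oplus\mathbf n}(M)=\mathrm{Th}_{\mathbf m}(M)$ for every extension $\mathbf n$ of $\mathbf q$.

**Claim 2.5.** A) $\mathbf q$ has an absorbing extension.

B) $\mathrm{Th}_{\mathbf m}(M)$ is the same for all absorbing extensions $\mathbf m$ of $\mathbf q$.

C) If $U\subseteq M$ is closed, every absorbing extension of $\mathbf q$ is an absorbing extension of $\mathbf q\restriction U$.

**Proof.** A) Let $\mathbf m$ be the sum of $\aleph_0$ copies of each member of $\mathcal N$. Given $\mathbf n$, choose $\mathbf n'$ as in 2.3. Then $\mathbf m\oplus\mathbf n'$ is isomorphic to $\mathbf m$ over $M$, so
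$$\mathrm{Th}_{\mathbf m\oplus\mathbf n}(M)=\mathrm{Th}_{\mathbf m\oplus\mathbf n'}(M)=\mathrm{Th}_{\mathbf m}(M).$$

B) If $\mathbf m$ and $\mathbf m'$ are absorbing, both theories equal $\mathrm{Th}_{\mathbf m\oplus\mathbf m'}(M)$.

C) Let $\mathbf m$ be absorbing for $\mathbf q$, and let $\mathbf n$ extend $\mathbf q\restriction U$. Up to the tags,
$$\mathbf m\oplus_U\mathbf n=\mathbf m\oplus_M(\mathbf q\oplus_U\mathbf n),$$
since the two sides have the same points, order and memories. The right side has the same theory as $\mathbf m$ on $M$, and therefore on $U$. $\square$

### The main result

**Definition 2.6.** Let $\mathbf m$ be an absorbing extension of $\mathbf q$. For $U\subseteq M$, let $\mathbb P^{cr}_{\mathbf q}[U]$ consist of the small formulas $\psi$ over $U$ with $\neg\psi\notin\mathrm{Th}_{\mathbf m}(M)$. Put $\psi\le\psi'$ iff $(\psi'\to\psi)\in\mathrm{Th}_{\mathbf m}(M)$.

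The *corrected iteration* is $\mathbb P^{cr}_{\mathbf q}=\mathbb P^{cr}_{\mathbf q}[M]$. By 2.5(B), these notions do not depend on $\mathbf m$.

**Main Conclusion 2.7.** For every iteration template $\mathbf q$ and all $U,U'\subseteq L_{\mathbf q}$:

A) If $U\subseteq U'$, then $\mathbb P^{cr}_{\mathbf q}[U]\lessdot\mathbb P^{cr}_{\mathbf q}[U']$.

B) For $t\in U$, $\eta_t$ is a $\mathbb P^{cr}_{\mathbf q}[U]$-name.

C) $(\eta_t:t\in U)$ is generic for $\mathbb P^{cr}_{\mathbf q}[U]$, that is, it determines the generic filter.

D) $\mathbb P^{cr}_{\mathbf q}[U]$ is $(<\lambda)$-strategically complete and $(\lambda,D)$-cc.

E) If every subset of $U$ of size $\le\lambda$ is contained in one of the sets $U_i\subseteq U$, then $\mathbb P^{cr}_{\mathbf q}[U]=\bigcup_i\mathbb P^{cr}_{\mathbf q}[U_i]$.

F) $|\mathbb P^{cr}_{\mathbf q}[U]|\le(\lambda+\sum_{t\in U}|S_t|)^\lambda$.

G) If $U$ is closed, then
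$$\mathbb P^{cr}_{\mathbf q\restriction U}=\mathbb P^{cr}_{\mathbf q}[U]\lessdot\mathbb P^{cr}_{\mathbf q}.$$
Suppose also that $U^*$ is closed in a template $\mathbf q^*$ and that $\pi:\mathbf q\restriction U\to\mathbf q^*\restriction U^*$ is an isomorphism. Then renaming atoms by $\pi$ is an isomorphism from $\mathbb P^{cr}_{\mathbf q}[U]$ onto $\mathbb P^{cr}_{\mathbf q^*}[U^*]$. For each generic $G$ of the first forcing there is a unique generic $G^*$ of the second with $\eta_{\pi(t)}[G^*]=\eta_t[G]$ for all $t\in U$.

H) Let $\mathbf m$ be an absorbing extension of $\mathbf q$, let $G\subseteq\mathbb P_{\mathbf m}$ be generic, and for $t\in L_{\mathbf q}$ let $V^t=V[\eta_s:s\in u_{\mathbf q,t}]$. For some model $W$ with $V^t\subseteq W\subseteq V[G]$, the set $\eta_t$ is the union of the trunks of a $\mathbb Q_{h_t}^W$-generic filter $g$ over $W$. This filter meets every antichain $I\in V^t$ of $\mathbb Q_{h_t}^{V^t}$ that is maximal in $\mathbb Q_{h_t}^{V[G]}$.

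**Proof.** By 1.3(B), identifying equivalent conditions turns $\mathbb P^{cr}_{\mathbf q}[U]$ into $\mathbb B_{\mathbf m}[U]$, the complete subalgebra generated by $(\eta_t:t\in U)$. This gives (A)–(C). Clause (D) follows from 1.9(B) and 1.3(A). Clauses (E) and (F) hold because conditions are small formulas.

For (G), Claim 2.5(C) allows us to compute $\mathbb P^{cr}_{\mathbf q\restriction U}$ and $\mathbb P^{cr}_{\mathbf q}$ from the same $\mathbf m$, which gives the equality. Definitions 2.4 and 2.6 are invariant under isomorphism, which gives the statement about $\pi$. Uniqueness of $G^*$ follows from (C).

For (H), apply 1.9(C) to $\mathbf m$, with $W=V[\eta_s:s\in u_{\mathbf m,t}]$. We have $I\in W$, and by 1.5(e) the antichain $I$ is maximal in $\mathbb Q_{h_t}^W$. $\square$

**Remark 2.8.** The roles of $\mathbb P'_t$ and $\mathbb P''_t$ in [HwSh:1204, 2.26] are played by $\mathbb P^{cr}_{\mathbf q}[L_{<t}]$ and $\mathbb P^{cr}_{\mathbf q}[L_{\le t}]$, and the clauses correspond letter by letter. Conclusions 3.12 and 3.13 there correspond to (G).

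For the templates of that paper, $|S_t|\le|I^1_t|+\lambda$. Since $g$ in (H) is fully generic, their assumptions 1.4(E)(1) and 1.4(F) apply to it whenever the iterand is active. Thus $\eta_t$ is a function on $I^1_t$, and $p\in g$ means that $\eta_t$ satisfies $p$ in their sense.

## 3. Proof of the main claim

We show that the forcing relation of $\mathbf m\oplus\mathbf n$ needs only a bounded amount of information to pass between the summands. Each point of $M$ is handled by the clauses of 1.10. Between these points lie arbitrarily long stretches of one summand, and we first show that each stretch can be eliminated within that summand.

### Eliminating a block of coordinates

**Claim 3.1.** Let $A$ and $A\cup H$ be initial segments of a template $\mathbf k$, with $A\cap H=\emptyset$. For every condition $r$ with domain contained in $H$ and every formula $\theta$ over $A\cup H$, there is a formula $[r,\theta]_H$ over $A$ such that
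$$p\cup r\Vdash\theta\iff p\Vdash[r,\theta]_H\qquad\text{for all }p\in\mathbb P_A.$$

Moreover, suppose that $\mathbf k$ extends $\mathbf m$, that $L_{\mathbf m}$ contains $H$ and $u_{\mathbf k,s}$ for all $s\in H$, and that $\theta$ is over $L_{\mathbf m}$. Then $[r,\theta]_H$ is over $A\cap L_{\mathbf m}$ and depends only on $\mathbf m,H,r,\theta$.

**Proof.** We use induction on the rank of $H$. For $s\in H$, the set $A\cup H_{<s}$ is an initial segment containing $u_s$. For $\chi$ over $u_s$, abbreviate $[r\restriction H_{<s},\chi]_{H_{<s}}$ to $[r,\chi]_s$. By 1.9(A) and the induction hypothesis, $p\cup r\Vdash\chi$ iff $p\Vdash[r,\chi]_s$.

Let $r'$ range over the conditions with $\mathrm{dom}(r)\subseteq\mathrm{dom}(r')\subseteq H$, and put
$$[r\le r']=\bigwedge_{s\in\mathrm{dom}(r)}[r',\,r(s)\le r'(s)]_s.$$
By 1.10(a), $p\cup r\le p'\cup r'$ iff $p\le p'$ and $p'\Vdash[r\le r']$.

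Now define $[r,\theta]_H$ by induction on $\theta$, for all $r$ at once. An atom that is not over $H$ is left unchanged. In the remaining cases put
$$\begin{aligned}
[r,\,e\notin\eta_s]_H&=\neg\bigvee_{r':\ s\in\mathrm{dom}(r')}\big([r\le r']\wedge[r',\,e\in\mathrm{tr}(r'(s))]_s\big)\qquad(s\in H),\\
[r,\neg\theta]_H&=\neg\bigvee_{r'}\big([r\le r']\wedge[r',\theta]_H\big),\\
[r,\textstyle\bigwedge_i\theta_i]_H&=\bigwedge_i[r,\theta_i]_H.
\end{aligned}$$
A condition $p$ forces the negation of a disjunction iff no $p'\ge p$ forces one of the disjuncts. So the required equivalence follows from 1.10(b),(c), applied in $\mathbb P_{A\cup H}$.

Besides $r$ and $\theta$, the recursion uses only the order on $H$ and, for $s\in H$, the objects $\mathbf p_s$, $h_s$ and the set of $s$-terms. Every atom it introduces is over $u_s$ for some $s\in H$. This proves the last assertion. $\square$

### Narrow relations

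**Definition 3.2.** Let $\Phi(a,b)$ be a definable relation between two classes. We call $a$ the *left* and $b$ the *right* argument. The *column* of $b$ is $\{a:\Phi(a,b)\}$.

The relation is *narrow* if it has only set many columns. Formally, this means that there is a set $B$ of right arguments such that every $b$ has the same column as some member of $B$.

**Observation 3.3.** A) Narrowness is symmetric in the two sides. A relation depending on only one side is narrow. If $\Phi$ is narrow, so is $\Phi(f(a),g(b))$ for definable functions $f,g$.

B) Let $(\Phi_i:i\in I)$ be a uniformly definable family of narrow relations, with $I$ a set. There is a set $B$ such that every $b$ has the same columns, in all the $\Phi_i$ at once, as some member of $B$. Hence every Boolean combination of the $\Phi_i$, finite or infinite, is narrow.

C) If $\Phi((a,a'),(b,b'))$ is narrow, then so is $\exists a'\,\exists b'\,\Phi$, as a relation between $a$ and $b$.

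**Proof.** A) If $B$ witnesses narrowness, the row of $a$ is determined by $\{b\in B:\Phi(a,b)\}$. So there are only set many rows. The rest is immediate.

B) Choose witnesses $B_i$. Assign to $b$ the function sending $i$ to the set of members of $B_i$ with the same $\Phi_i$-column as $b$. This function belongs to the set $\prod_i\mathcal P(B_i)$ and determines all the columns of $b$. Choose one $b$ for each function that occurs.

C) The new column of $b$ is determined by which columns of $\Phi$ occur as the column of some $(b,b')$. There are only set many possibilities. $\square$

### The forcing relation of a sum

Fix $\mathbf q$ and $M=L_{\mathbf q}$. From now on $\mathbf m$ and $\mathbf n$ range over extensions of $\mathbf q$, with $\mathbf m$ on the left and $\mathbf n$ on the right. Conditions and $\Vdash$ refer to $\mathbb P_{\mathbf m\oplus\mathbf n}$ unless otherwise indicated.

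**Definition 3.4.** A) A *pattern* is a formula $\sigma$ whose atoms are divided into left and right variables. An *instance* $\sigma(\bar x,\bar y)$ is obtained by substituting atoms $\bar x$ over $L_{\mathbf m}$ for the left variables and atoms $\bar y$ over $L_{\mathbf n}$ for the right ones.

A *small pattern* is a pattern that is a small formula in a fixed supply of $\lambda$ left and $\lambda$ right variables. The small patterns form a set, and every small formula over the sum is an instance of one.

B) Given a condition $p$, write each formula in each term $p(t)$, for $t\in\mathrm{dom}(p)\cap M$, as an instance of a small pattern, using left atoms over $u_{\mathbf m,t}$ and right atoms over $u_{\mathbf n,t}$. Then $p$ is described by:

- its *shape*, consisting of $\mathrm{dom}(p)\cap M$ and the indexed family of these patterns;
- its *left part*, consisting of the substituted left atoms and $p\restriction(L_{\mathbf m}\setminus M)$;
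- its *right part*, defined symmetrically.

The shapes form a set that depends only on $\mathbf q$. For a given shape, the possible left parts depend only on $\mathbf m$, the possible right parts depend only on $\mathbf n$, and every pair of such parts describes a condition.

C) Consider a statement about $\mathbf m$, $\mathbf n$, finitely many conditions, and possibly further left and right arguments. We call it *narrow* if, for each choice of shapes for the conditions, it is a narrow relation between all the left data and all the right data.

By 3.3, narrow statements are closed under set-indexed Boolean combinations and under quantifiers over left or right arguments. They are also closed under quantifiers over conditions, since "$\exists q$" is a disjunction over shapes followed by quantifiers over the two parts. All families of statements below are uniformly definable.

**Definition 3.5.** Enumerate $M$ without repetition as $(t_\alpha:\alpha<\delta)$, so that $t_\alpha<t_\beta$ implies $\alpha<\beta$. Let $H^{\mathbf m}_\alpha$ be the set of $s\in L_{\mathbf m}\setminus M$ for which $\alpha$ is least with $s<t_\alpha$. Define $H^{\mathbf n}_\alpha$ in the same way. List the *blocks*
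$$H^{\mathbf m}_0,\ H^{\mathbf n}_0,\ \{t_0\},\ \dots,\ H^{\mathbf m}_\alpha,\ H^{\mathbf n}_\alpha,\ \{t_\alpha\},\ \dots$$
including the empty ones, as $(K_j:j<i_*)$. For $i\le i_*$ put $A_i=\bigcup_{j<i}K_j$.

The ordinal $i_*$ depends only on $\delta$, and $M\subseteq A_{i_*}$. The set $A_i\cap L_{\mathbf m}$ does not depend on $\mathbf n$, and symmetrically.

Each $A_i$ is an initial segment of the sum. To see this, let $x<y$, with $y$ in one of the three blocks of index $\alpha$. If $x\le t_\beta$ for some $\beta<\alpha$, then $x$ lies in an earlier block. Otherwise $x\in H^{\mathbf m}_\alpha\cup H^{\mathbf n}_\alpha$, and no point of $M$ lies strictly between $x$ and $y$. By 2.2, either $y=t_\alpha$ or $x$ and $y$ lie in the same block.

**Claim 3.6.** For every $i\le i_*$:

A) For each pattern $\sigma$, the statement "$p\Vdash\sigma(\bar x,\bar y)$" is narrow, where $\bar x$ and $\bar y$ consist of atoms over $A_i$.

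B) Write $\mathbf n\approx_i\mathbf n'$ if
$$\mathrm{Th}_{\mathbf m\oplus\mathbf n}(A_i\cap L_{\mathbf m})=\mathrm{Th}_{\mathbf m\oplus\mathbf n'}(A_i\cap L_{\mathbf m})\quad\text{for all }\mathbf m.$$
Then $\approx_i$ has a set $\mathcal N_i$ of representatives.

C) The statement "$p\Vdash\theta$" is narrow, where $\theta$ is a left argument ranging over all formulas over $A_i\cap L_{\mathbf m}$. The same holds with the sides exchanged.

**Proof.** We use induction on $i$.

A) First fix $j<i$. We show that the following two statements are narrow:

1. $t\in\mathrm{dom}(p)\cap\mathrm{dom}(q)$ and $q\Vdash p(t)\le q(t)$.
2. $t\in\mathrm{dom}(q)$ and $q\Vdash e\in\mathrm{tr}(q(t))$.

Here $t\in K_j$ and $e\in S_t$ are arguments on the side to which the block belongs, or on either side if $K_j\subseteq M$. Let $\chi$ denote the formula being forced. It is over $u_t$.

*Case 1: $K_j=\{t_\alpha\}$.* There are only set many $e$, so we may fix one. Then $\chi$ is an instance of a pattern determined by $t_\alpha$, $e$ and the shapes, if we count the atoms of $h_{t_\alpha}$ as left atoms. The left and right atoms are read from the left and right data respectively. They are over $u_{t_\alpha}\subseteq A_j$, so clause (A) for $j$ applies.

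*Case 2: $K_j=H^{\mathbf m}_\alpha$.* The points of this block have their memories inside $L_{\mathbf m}$. Both $\chi$ and $q\restriction K_j$ are computed from the left data. By 3.1 and 1.9(A),
$$q\Vdash\chi\iff q\Vdash[q\restriction K_j,\chi]_{K_j}.$$
The last formula is over $A_j\cap L_{\mathbf m}$ and is also computed from the left data. So clause (C) for $j$ applies. The case $K_j=H^{\mathbf n}_\alpha$ is symmetric.

By 1.10(a), "$p\restriction A_i\le q$" says that (1) holds for all $j<i$ and all $t\in\mathrm{dom}(p)\cap K_j$. Hence it is narrow.

We now use induction on $\sigma$, recalling that $p$ and $p\restriction A_i$ force the same formulas over $A_i$.

- If $\sigma$ is a variable, its instance is an atom "$e\notin\eta_t$". By 1.10(b), $p$ forces it iff there are no $j<i$ and $q$ such that $t\in K_j$, $p\restriction A_i\le q$, and (2) holds.
- $p\Vdash\neg\sigma(\bar x,\bar y)$ iff there is no $q$ with $p\restriction A_i\le q$ and $q\Vdash\sigma(\bar x,\bar y)$.
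- $p$ forces a conjunction iff it forces every conjunct.

In each case the statement is built from narrow statements by the permitted operations.

B) Apply (A) to the empty condition and to each small pattern $\sigma$ having only left variables. This gives a set of narrow relations "$\Vdash\sigma(\bar x)$" between $(\mathbf m,\bar x)$ and $\mathbf n$. Now use 3.3(B).

C) By 1.3(B), $\theta$ is forced to be equivalent to a small formula over $A_i\cap L_{\mathbf m}$. By the same observation, if $\mathbf n\approx_i\mathbf n'$, then $\mathbf m\oplus\mathbf n$ and $\mathbf m\oplus\mathbf n'$ force the same formulas over $A_i\cap L_{\mathbf m}$, small or not.

Consequently, $p\Vdash\theta$ iff there are $\mathbf n'\in\mathcal N_i$, a small pattern $\sigma$ with only left variables, and atoms $\bar x$ over $A_i\cap L_{\mathbf m}$ such that
$$\mathbf n\approx_i\mathbf n',\qquad \Vdash_{\mathbb P_{\mathbf m\oplus\mathbf n'}}\theta\leftrightarrow\sigma(\bar x),\qquad p\Vdash\sigma(\bar x).$$
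For fixed $\mathbf n'$ and $\sigma$, the first statement involves only right data, the second involves only left data, and the third is narrow by (A). Since $\mathbf n'$ and $\sigma$ range over sets and $\bar x$ is a left argument, "$p\Vdash\theta$" is narrow. Exchanging the sides in the proofs of (B) and (C) gives the other half of (C). $\square$

**Proof of Main Claim 2.3.** Take $\mathcal N=\mathcal N_{i_*}$ from 3.6(B). It is as required, because $M\subseteq A_{i_*}\cap L_{\mathbf m}$ for every $\mathbf m$. $\square$
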